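\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath, amssymb, mathrsfs, array, enumerate}

\newcommand{\class}{\mathscr{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A criterion for the unicity of $A_1$-subgroups]{A multiplicity one criterion for the unicity of $A_1$-subgroups in simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in good characteristic $p>0$. Pengelly and Testerman classified the elements of order $p$ whose $A_1$-overgroups in $G$ are all conjugate. We give a short proof of their theorem which uses no classification of subgroups, and we correct one entry in type $C_n$. Apart from exceptions caused by Levi subgroups of type $A_{p-1}$, unicity holds exactly when the adjoint module of the corresponding complex $\mathfrak{sl}_2$ occurs only once in the complex Lie algebra of the same type as $G$.
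\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simple algebraic group, with Lie algebra $\g$, over an algebraically closed field $k$ whose characteristic $p>0$ is good for $G$. An \emph{$A_1$-subgroup} is a closed subgroup isomorphic to $\SL_2(k)$ or $\mathrm{PGL}_2(k)$. We say that an element $u\in G$ of order $p$ has the \emph{unicity property} if the $A_1$-subgroups containing $u$ are all conjugate in $G$. These elements were determined by Pengelly and Testerman in \cite{PT}. Our purpose is to derive their classification from an argument that treats all types and all good primes together.

In characteristic $0$ the corresponding property always holds, by the theorems of Jacobson--Morozov and Kostant. In characteristic $p$, the conjugacy of $\mathfrak{sl}_2$-triples in $\g$ has been studied in \cite{ST, GP, GPST}, where Levi subgroups of type $A_{p-1}$ emerge as an obstruction. For subgroups, Frobenius twists give a second obstruction. Seitz \cite{Seitz} showed that each element of order $p$ lies in exactly one class of \emph{good} $A_1$-subgroups, those whose weights on $\g$ are at most $2p-2$. So the question is whether $u$ also lies in an $A_1$-subgroup which is not good.

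We begin with the answer for classical groups. Here $J_a$ is a Jordan block of size $a$.

\begin{thm}\label{t:classical}
Let $G$ be of classical type, let $p$ be good for $G$, and let $u\in G$ have order $p$. Then $u$ has the unicity property if and only if its Jordan type on the natural module appears in Table~\ref{tab:classical}.
\end{thm}

\begin{table}[ht!]
\centering
\begin{tabular}{|c|c|l|}
\hline
$G$ & Jordan type & Conditions \\
\hline\hline
$A_n$ & $(J_a+J_1^r)$ & $a\leq p$; \ $r=0$ if $a\in\{3,p\}$ \\
$C_n$ & $(J_a+J_1^r)$ & $a$ even, $a<p$ \\
 & $(J_a^2+J_1^r)$ & $a$ odd, $a<p$; \ $r=0$ if $a=3$ \\
$B_n$, $D_n$ & $(J_a+J_1^r)$ & $a$ odd, $a\leq p$; \ $r=0$ if $a=3$ \\
 & $(J_a^2+J_1^r)$ & $a$ even, $a<p$ \\
\hline
\end{tabular}
\medskip
\caption{Unicity in the classical groups}\label{tab:classical}
\end{table}

This is \cite[Theorem 1.1]{PT}, except that the condition ``$r=0$ if $a=3$'' in the third row is missing there. The condition is necessary. For $p\geq5$, let $Y=L(1)\otimes L(1)^F$, where $L(c)$ is the irreducible $\SL_2(k)$-module of highest weight $c$ and $F$ is the Frobenius twist. The symplectic modules $Y\oplus Y^*$ and $L(2)^2\oplus L(0)^2$ give non-conjugate $A_1$-subgroups of $\Sp_8(k)$, and both meet the class $(J_3^2+J_1^2)$.

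In the exceptional groups, the class $\class(u)$ of $u$ is named by its Bala--Carter--Pommerening label.

\begin{thm}\label{t:exceptional}
Let $G$ be of exceptional type, let $p$ be good for $G$, and let $u\in G$ have order $p$. Then $u$ has the unicity property if and only if $\class(u)$ appears in Table~\ref{tab:exceptional} and $(G,p,\class(u))\neq(E_7,7,A_6)$.
\end{thm}

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{12.3cm}|}
\hline
$G$ & $\class(u)$ \\
\hline\hline
$G_2$ & $A_1$, $\tilde A_1$, $G_2$ \\
$F_4$ & $A_1$, $\tilde A_2$, $B_2$, $B_3$, $C_3$, $F_4(a_1)$, $F_4$ \\
$E_6$ & $A_1$, $A_3$, $D_4$, $A_5$, $D_5$, $E_6(a_1)$, $E_6$ \\
$E_7$ & $A_1$, $A_3$, $D_4$, $(A_5)'$, $(A_5)''$, $A_6$, $D_5$, $D_6$, $E_6(a_1)$, $E_6$, $E_7(a_1)$, $E_7$ \\
$E_8$ & $A_1$, $A_3$, $D_4$, $A_5$, $A_7$, $D_5$, $D_6$, $D_7$, $E_6(a_1)$, $E_6$, $E_7(a_1)$, $E_7$, $E_8(a_4)$, $E_8(a_2)$, $E_8(a_1)$, $E_8$ \\
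\hline
\end{tabular}
\medskip
\caption{Unicity in the exceptional groups}\label{tab:exceptional}
\end{table}

This is \cite[Theorem 1.2]{PT}. The list there is subdivided according to $p$; the two forms agree because $u$ has order $p$ (see Lemma~\ref{l:tables}(b)).

Both tables are explained by one integer. Let $\g_\C$ be the complex simple Lie algebra of the same type as $G$, and take an $\mathfrak{sl}_2$-subalgebra whose nilpotent elements have the same label as $u$. Define $m(u)\geq1$ to be the multiplicity in $\g_\C$ of the $3$-dimensional irreducible module for this subalgebra.

\begin{corol}\label{c:uniform}
In good characteristic $p$, an element $u\in G$ of order $p$ has the unicity property if and only if $m(u)=1$ and $u$ is not regular in a proper Levi subgroup of type $A_{p-1}$.
\end{corol}

The proof in \cite{PT} uses Korhonen's results on $\SL_2$-modules \cite{Kor} for the classical groups. For the exceptional groups it uses the classification of $A_1$-subgroups for large $p$ \cite{LaT}, the classifications of irreducible and of non-completely reducible subgroups for small $p$ \cite{Tho, LiT}, and Lawther's fusion tables \cite{Law09}. None of these is needed here. Our main tool is the theory of good $A_1$-subgroups. The only case-by-case work is to read off $m(u)$, together with a few weights and orbit dimensions, from characteristic $0$ data, and to write down three examples.

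The argument has two halves. First, in the absence of $A_{p-1}$-factors, every homomorphism $\SL_2\to G$ is a twisted product of commuting homomorphisms, and removing the twist from a smallest non-good one gives $m(u)\geq2$. Conversely, if $m(u)\geq 2$, then an idempotent in a certain commutative algebra splits the complex $\mathfrak{sl}_2$ into two commuting ones. We reduce these modulo $p$ and twist one of them.

The closest earlier work to the first half is the Steinberg-type decomposition of \emph{$G$-completely reducible} homomorphisms, due to Liebeck--Seitz \cite{LS} and McNinch--Testerman \cite{MT}. We follow \cite{MT} in working first with the differential, but we make no assumption of complete reducibility. The statement we need about the differential is close to \cite[Theorem 1.1]{GPST}, which is proved case by case and partly by computer. We prove it directly by a tangent space argument in the manner of Richardson \cite{Ric}. In the second half, the idempotent is found by the variational method of Meyer and Neutsch \cite{MN} (see also \cite{Tka}), applied to a cubic form familiar from \cite{Kro}. The final twist is the one used in \cite[Proposition 2.1]{PT}.

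\section{Notation and Preliminaries}\label{sec:prelim}

The unicity property is unaffected by central isogenies. We therefore take $G$ simply connected, and in type $A_n$ we replace $\SL_{n+1}(k)$ by $\mathrm{GL}_{n+1}(k)$. This changes neither the $A_1$-subgroups nor their conjugacy.

For a cocharacter $\lambda$, let $\g(\lambda;i)$ be its $i$-weight space on $\g$. For $e\in\g$, let $\g_e$ be the centralizer of $e$ in $\g$. If $e$ is nilpotent and $S$ is a maximal torus of $C_G(e)$, then $e$ is distinguished in the Levi subgroup $L=C_G(S)$. A cocharacter $\tau$ is \emph{associated} to $e$ if $e\in\g(\tau;2)$ and $\tau$ takes values in $[L,L]$ for some such $L$. The following facts are standard; see \cite[\S\S2, 5]{Jan}, \cite[\S\S2.4, 2.5]{MT} and \cite{Pre}.

\begin{prop}\label{p:assoc}
Let $0\neq e\in\g$ be nilpotent.
\begin{enumerate}[(a)]
\item $\Lie C_G(e)=\g_e$, and the tangent space to $G\cdot e$ at $e$ is $[\g,e]$.
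\item Every maximal torus of the stabilizer of $ke$ has a cocharacter associated to $e$.
\item If $\tau$ is associated to $e$, then $\g_e\subseteq\bigoplus_{i\geq0}\g(\tau;i)$ and $[e,\g(\tau;2)]=\g(\tau;4)$, and the $C_G(\tau)$-orbit of $e$ is dense in $\g(\tau;2)$.
\item The dominant conjugate of such a $\tau$ is given by the weighted Dynkin diagram of the complex nilpotent orbit with the same label as $e$.
\end{enumerate}
\end{prop}

Let $\phi:\SL_2\to G$ be a homomorphism. We write $e_\phi,h_\phi,f_\phi$ for the images under $d\phi$ of the standard basis of $\mathfrak{sl}_2$, and put
\[
\lambda_\phi(t)=\phi\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad
u_\phi=\phi\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\phi^{[r]}=\phi\circ F^r,
\]
where $F$ is the standard Frobenius endomorphism of $\SL_2$. Note that $u_{\phi^{[r]}}=u_\phi$. Each non-trivial homomorphism has the form $\psi^{[r]}$ with $r\geq0$ and $d\psi\neq0$ \cite[\S2.8]{MT}, and $d\psi\neq0$ is equivalent to $e_\psi\neq 0$. If the images of $\rho$ and $\psi$ commute, we say that $\rho$ and $\psi$ \emph{commute} and write $\rho\cdot\psi$ for their pointwise product.

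A non-trivial $\phi$ is \emph{good} if the weights of $\lambda_\phi$ on $\g$ are at most $2p-2$. The next theorem is due to Seitz \cite[Theorems 1.1, 1.2]{Seitz} and McNinch \cite[\S8]{McN}; see also \cite[\S2.7]{MT} and \cite[Theorem 1.4]{BBMR}.

\begin{thm}\label{t:good}
\begin{enumerate}[(a)]
\item $\phi$ is good if and only if $e_\phi\neq0$ and $\lambda_\phi$ is associated to $e_\phi$.
\item If $e\neq0$, $e^{[p]}=0$ and $\tau$ is associated to $e$, then there is a unique homomorphism $\rho$ with $e_\rho=e$ and $\lambda_\rho=\tau$.
\item If $\rho$ is good, then $C_G(\im\rho)=C_G(\im d\rho)=C_G(e_\rho)\cap C_G(\lambda_\rho)$. Moreover $u_\rho$ and $e_\rho$ have the same centralizer and the same label.
\item Each element $u$ of order $p$ lies in the image of a good homomorphism, and any two such images are conjugate under $R_u(C_G(u))$.
\end{enumerate}
\end{thm}

For $u$ of order $p$, set
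\[
\cH(u)=\{\phi:\SL_2\to G \mid u_\phi=u,\ d\phi\neq0\}.
\]
The $A_1$-subgroups containing $u$ are the images of the members of $\cH(u)$, and the image determines the homomorphism up to an inner automorphism of $\SL_2$. Theorem~\ref{t:good}(d) therefore shows that
\begin{equation}\label{e:reform}
u\text{ has the unicity property}\iff\text{every member of }\cH(u)\text{ is good}.
\end{equation}
In particular, when unicity holds the conjugating elements can be taken in $R_u(C_G(u))$. If $\rho\in\cH(u)$ is good, Proposition~\ref{p:assoc}(c),(d) give
\begin{equation}\label{e:m}
m(u)=\dim\g(\lambda_\rho;2)-\dim\g(\lambda_\rho;4)=\dim\big(\g_{e_\rho}\cap\g(\lambda_\rho;2)\big).
\end{equation}

\begin{lemma}\label{l:rank}
If $\phi\in\cH(u)$, then $\rk e_\phi^j\leq\rk(u-1)^j$ on every $G$-module, for all $j\geq1$. In particular $\dim G\cdot e_\phi\leq\dim\class(u)$.
\end{lemma}

\begin{proof}
For $t\neq0$ the element $u_t=\phi\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ is conjugate to $u$, and $t^{-1}(u_t-1)$ specializes to $e_\phi$ at $t=0$. Rank cannot increase under specialization. For the last claim take $j=1$ on $\g$, and use Proposition~\ref{p:assoc}(a) and $\Lie C_G(u)\subseteq\ker(\Ad u-1)$.
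\end{proof}

Finally we recall how to reduce a homomorphism modulo $p$. The argument is well known; compare \cite[Proposition 10.1]{BP} and \cite[Lemma 4.4]{Cot}.

\begin{lemma}\label{l:reduce}
Let $\mathcal G$ be a simply connected Chevalley group scheme and let $H=\SL_2\times\SL_2$. For each homomorphism $\Phi:H_\C\to\mathcal G_\C$ there is a homomorphism $\bar\Phi:H_k\to\mathcal G_k$ such that, for every cocharacter $\nu$ of the diagonal torus of $H$, the cocharacters $\Phi\circ\nu$ and $\bar\Phi\circ\nu$ have the same dominant conjugate.
\end{lemma}

\begin{proof}
Conjugate $\Phi$ so that it maps the diagonal torus into the standard maximal torus. Lie algebra homomorphisms which agree with $d\Phi$ on the diagonal matrices are the solutions of a system of polynomial equations over $\mathbb Q$. So we may assume that $\Phi$ is defined over a number field, and hence over a finite extension $K$ of the fraction field of the Witt vectors of $k$. Let $O$ be the valuation ring of $K$; its residue field is $k$.

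We use the following consequence of the Bruhat--Tits fixed point theorem \cite[Proposition 8]{Ser}: a bounded subgroup of $\mathcal G(K)$ is $\mathcal G(K')$-conjugate to a subgroup of $\mathcal G(O')$, for some finite extension $K'$ of $K$ with valuation ring $O'$. Thus we may assume that $\Phi(H(O))\subseteq\mathcal G(O')$.

Let $b\in O'[\mathcal G]$. Then $b\circ\Phi\in K'[H]$ takes integral values on $H(O)$. If it were not in $O'[H]$, a multiple of it by an element of the maximal ideal would lie in $O'[H]$ and have non-zero reduction. That reduction would vanish on the image of $H(O)$, which is all of $H(k)$, and this is impossible. Hence $\Phi$ is defined over $O'$; let $\bar\Phi$ be its reduction.

The cocharacters $\Phi\circ\nu$ and $\bar\Phi\circ\nu$ have the same weights on each Weyl module for $\mathcal G$. The largest weight of a cocharacter on the Weyl module of highest weight $\omega$ is the pairing of $\omega$ with its dominant conjugate, so the lemma follows.
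\end{proof}

\section{Commuting Homomorphisms}\label{sec:general}

Call a nilpotent element $e\in\g$ \emph{admissible} if it is distinguished in $G$, or distinguished in a Levi subgroup with no simple factor of type $A_{p-1}$.

\begin{prop}\label{p:split}
Let $\phi:\SL_2\to G$ be a homomorphism with $e_\phi$ non-zero and admissible. If $\phi$ is not good, then $\phi=\rho\cdot\psi^{[r]}$, where $\rho$ is good, $\psi$ commutes with $\rho$, $d\psi\neq0$ and $r\geq1$.
\end{prop}

\begin{proof}
Put $e=e_\phi$ and $\lambda=\lambda_\phi$. Let $T$ be a maximal torus of the stabilizer of $ke$ containing $\im\lambda$, and let $\tau$ be a cocharacter of $T$ associated to $e$. Since $e^{[p]}=0$, there is a good $\rho$ with $e_\rho=e$ and $\lambda_\rho=\tau$. The cocharacter $\mu=\lambda-\tau$ centralizes $e$ and $\tau$, so it centralizes $\im\rho$ by Theorem~\ref{t:good}(c). It takes values in $S=(T\cap C_G(e))^\circ$, a maximal torus of $C_G(e)$. Set $L=C_G(S)$.

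\smallskip
\emph{Step 1: $h_\phi=h_\rho$.} If $L=G$, then $\mu$ is a central cocharacter of $[G,G]$, so it is trivial and the claim holds. Otherwise $L$ has no factor of type $A_{p-1}$. It has no factor $A_s$ with $s\geq p$ either, because $e$ is regular in each factor of type $A$ and $e^{[p]}=0$. So $p$ is very good for $[L,L]$, and $\Lie[L,L]$ has trivial centre.

Now $h_\phi-h_\rho=d\mu(1)$ lies in $\Lie S$, so it is central in $\Lie L$. It also equals $[e,f_\phi-f_\rho]$. Taking $S$-fixed components, it equals $[e,z]$ for some $z\in\Lie L$, and so lies in $\Lie[L,L]$. Hence it is zero. We write $h=h_\phi=h_\rho$.

\smallskip
\emph{Step 2: $f_\phi$ is conjugate to $f_\rho$ under $C=C_G(e)\cap C_G(\lambda)$.} The group $C$ contains $\im\mu$, has Lie algebra $\g_e\cap\g(\lambda;0)$, and acts on the variety
\[
Z=\{z\in G\cdot e \mid z\in\g(\lambda;-2),\ [e,z]=h\}.
\]
Both $f_\phi$ and $f_\rho$ belong to $Z$, since the non-zero nilpotent elements of $\mathfrak{sl}_2$ are conjugate under $\SL_2$. The tangent space to $Z$ at $f_\rho$ is contained in
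\[
V=[\g,f_\rho]\cap\g(\lambda;-2)\cap\g_e .
\]
This space is graded by $\tau$, with non-negative weights. Let $v\in V$ have $\tau$-weight $i\geq0$, and write $v=[y,f_\rho]$, where $y$ has $\lambda$-weight $0$ and $\tau$-weight $i+2$. Then $[y,h]=0$, so
\[
[[e,y],f_\rho]=[e,v]-[y,h]=0 .
\]
Thus $[e,y]$ lies in $\g_{f_\rho}$ and has positive $\tau$-weight. But $\g_{f_\rho}$ has only non-positive $\tau$-weights, as one sees by conjugating Proposition~\ref{p:assoc}(c) by the Weyl element of $\im\rho$. So $[e,y]=0$ and $y\in\Lie C$. This shows that $V$ lies in the tangent space to $C\cdot f_\rho$. Consequently $Z$ is smooth at $f_\rho$, and $C\cdot f_\rho$ contains a neighbourhood of $f_\rho$ in $Z$.

The difference $f_\phi-f_\rho$ lies in $\g_e\cap\g(\lambda;-2)$. Its $\tau$-weights are non-negative, so its $\mu$-weights are negative. Hence the curve $\mu(t)\cdot f_\phi$, which lies in $Z$, tends to $f_\rho$ as $t\to\infty$. It therefore meets $C\cdot f_\rho$, and so $f_\phi\in C\cdot f_\rho$.

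\smallskip
\emph{Step 3.} After conjugating $\rho$ by an element of $C$ we have $d\rho=d\phi$. For $g\in\SL_2$, both $\phi(g)$ and $\rho(g)$ send $d\rho(a)$ to $d\rho(\Ad(g)a)$. So $\chi(g)=\rho(g)^{-1}\phi(g)$ centralizes $\im d\rho$, and hence $\im\rho$ by Theorem~\ref{t:good}(c). It follows that $\chi$ is a homomorphism commuting with $\rho$, and $d\chi=0$. As $\phi$ is not good, $\chi$ is non-trivial, and so $\chi=\psi^{[r]}$ with $r\geq1$ and $d\psi\neq0$.
\end{proof}

\begin{prop}\label{p:unique}
Let $u\in G$ have order $p$. If $m(u)=1$ and $e_\phi$ is admissible for all $\phi\in\cH(u)$, then $u$ has the unicity property.
\end{prop}

\begin{proof}
Put $N(\phi)=\sum_i i^2\dim\g(\lambda_\phi;i)$. If $\rho$ and $\psi$ commute, the multiset of joint weights $(i,j)$ of $\lambda_\rho$ and $\lambda_\psi$ on $\g$ is invariant under $(i,j)\mapsto(-i,j)$. Hence
\[
N(\rho\cdot\psi^{[r]})=N(\rho)+p^{2r}N(\psi)\qquad(r\geq0).
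\]
Suppose that $\cH(u)$ has a member $\phi$ which is not good, and choose one with $N(\phi)$ minimal. Write $\phi=\rho\cdot\psi^{[r]}$ as in Proposition~\ref{p:split}, and let $\phi'=\rho\cdot\psi$. The non-zero vectors $e_\rho$ and $e_\psi$ have joint weights $(2,0)$ and $(0,2)$, so they are linearly independent. In particular $e'=e_{\phi'}=e_\rho+e_\psi$ is non-zero, and $\phi'\in\cH(u)$. Since $N(\phi')<N(\phi)$, the homomorphism $\phi'$ is good. But $e_\rho$ and $e_\psi$ both lie in $\g_{e'}\cap\g(\lambda_{\phi'};2)$, so $m(u)\geq2$ by \eqref{e:m}. This contradiction, with \eqref{e:reform}, completes the proof.
\end{proof}

For the converse we start in characteristic $0$.

\begin{lemma}\label{l:idempotent}
Let $\iota:\mathfrak{sl}_2(\C)\to\g_\C$ be a non-zero homomorphism for which the adjoint module occurs at least twice in $\g_\C$. Then $\iota=\iota_1+\iota_2$ for non-zero homomorphisms $\iota_1,\iota_2$ with commuting images.
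\end{lemma}

\begin{proof}
Let $\mathfrak s=\mathfrak{su}_2$, with a basis satisfying $[a_1,a_2]=a_3$ and its cyclic permutations. Choose a compact form $\mathfrak k$ of $\g_\C$ containing $\iota(\mathfrak s)$, with an invariant inner product $(\ ,\ )$. The real vector space $M=\Hom_{\mathfrak s}(\mathfrak s,\mathfrak k)$ has dimension at least $2$. Give it the inner product $\langle x,y\rangle=\sum_i(xa_i,ya_i)$, scaled so that $\langle\iota,\iota\rangle=1$.

The bracket is an isomorphism $\Lambda^2\mathfrak s\to\mathfrak s$. So for $x,y\in M$ there is a unique $x*y\in M$ with
\[
(x*y)[a,b]=\tfrac12\big([xa,yb]+[ya,xb]\big)\qquad(a,b\in\mathfrak s).
\]
This product is commutative. It has identity $\iota$, because $[\iota a,yb]=y[a,b]$, and its idempotents are Lie algebra homomorphisms. Moreover
\[
\langle x*y,z\rangle=\tfrac12\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\big([xa_{\sigma(1)},ya_{\sigma(2)}],za_{\sigma(3)}\big)
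\]
is symmetric in $x,y,z$.

Consider $q(x)=\langle x*x,x\rangle$ on the unit sphere of $M$. For a unit vector $y$ orthogonal to $\iota$,
\[
q(\iota\cos t+y\sin t)=\cos^3t+3\cos t\sin^2t+q(y)\sin^3t=1+\tfrac32t^2+O(t^3).
\]
So the maximum $c$ of $q$ exceeds $1$. At a point $x$ where it is attained, Lagrange's condition gives $x*x=cx$. Thus $\iota_1=x/c$ is an idempotent of length $1/c$, and so it differs from $0$ and from $\iota$. Then $\iota_2=\iota-\iota_1$ is also a non-zero idempotent, and
\[
[\iota_2a,\iota_1b]=[\iota a,\iota_1b]-[\iota_1a,\iota_1b]=\iota_1[a,b]-\iota_1[a,b]=0 .
\]
Complexifying gives the result.
\end{proof}

\begin{prop}\label{p:nonunique}
If $u\in G$ has order $p$ and $m(u)\geq2$, then $u$ does not have the unicity property.
\end{prop}

\begin{proof}
Let $\rho\in\cH(u)$ be good. Apply Lemma~\ref{l:idempotent} to the complex $\mathfrak{sl}_2$ with the label of $u$, integrate, and apply Lemma~\ref{l:reduce}. By Proposition~\ref{p:assoc}(d), we obtain commuting non-trivial homomorphisms $\phi_1,\phi_2:\SL_2\to G$ for which the cocharacter of $\phi_1\cdot\phi_2$ is conjugate to $\lambda_\rho$. Then $\phi_1\cdot\phi_2$ has the same weights on $\g$ as $\rho$, so it is good. By Theorem~\ref{t:good}(a),(b) and the density statement in Proposition~\ref{p:assoc}(c), it is conjugate to $\rho$. So we may assume that $u=u_{\phi_1}u_{\phi_2}$.

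Write $\phi_i=\psi_i^{[r_i]}$ with $d\psi_i\neq0$. Then $\psi_1\cdot\psi_2^{[1]}$ belongs to $\cH(u)$. It has weight $2p$ on $e_{\psi_2}$, so it is not good.
\end{proof}

\section{Classical Groups}\label{sec:classical}

Let $G$ be classical with natural module $W$, and let $V_a$ be the irreducible $\mathfrak{sl}_2(\C)$-module of dimension $a$. For the complex $\mathfrak{sl}_2$ with the label of $u$, the natural module $W_\C$ has one summand $V_a$ for each block $J_a$ of $u$. Up to trivial summands, $\g_\C$ is $W_\C\otimes W_\C^*$, $S^2W_\C$ or $\Lambda^2W_\C$ in the linear, symplectic or orthogonal case respectively.

\begin{lemma}\label{l:classical}
Either $m(u)\geq2$, or $u$ has one of the Jordan types below, where $a\geq2$. In the table, $\delta=1$ if $a=3$ and $\delta=0$ otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|c|}
\hline
$G$ & Jordan type & $\g_\C$, up to trivial summands & $m(u)$\\
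\hline\hline
$A_n$ & $(J_a+J_1^r)$ & $(V_a\otimes V_a)\oplus V_a^{2r}$ & $1+2r\delta$\\
$C_n$ & $(J_a+J_1^r)$, $a$ even & $S^2V_a\oplus V_a^r$ & $1$\\
 & $(J_a^2+J_1^r)$, $a$ odd & $(S^2V_a)^3\oplus\Lambda^2V_a\oplus V_a^{2r}$ & $1+2r\delta$\\
$B_n$, $D_n$ & $(J_a+J_1^r)$, $a$ odd & $\Lambda^2V_a\oplus V_a^r$ & $1+r\delta$\\
 & $(J_a^2+J_1^r)$, $a$ even & $(\Lambda^2V_a)^3\oplus S^2V_a\oplus V_a^{2r}$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Suppose that $W_\C$ is a direct sum of two submodules with non-trivial action, orthogonal to each other if there is a form. Then each contributes a copy of $V_3$ to $\g_\C$, and $m(u)\geq2$. If there is no such decomposition, the Jordan type is one of those listed. The last column follows from the Clebsch--Gordan formula: $V_3$ occurs once in $V_a\otimes V_a$, and it lies in $S^2V_a$ for $a$ even and in $\Lambda^2V_a$ for $a$ odd.
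\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classical}]
Suppose that $u$ appears in Table~\ref{tab:classical}, so that $m(u)=1$, and let $\phi\in\cH(u)$. By Lemma~\ref{l:rank} with $j=p-1$, the element $e_\phi$ has no more blocks of size $p$ on $W$ than $u$ has. For $e_\phi$ to be inadmissible, it would need a block of size $p$ and $\dim W>p$ in type $A_n$, and two blocks of size $p$ in the other types. The table excludes both. So Proposition~\ref{p:unique} applies.

Now suppose that $u$ does not appear in the table. Its blocks have size at most $p$. By Proposition~\ref{p:nonunique} and Lemma~\ref{l:classical}, only two cases remain. In each we give a member of $\cH(u)$ which is not good, essentially as in \cite[\S3]{PT}.
\begin{enumerate}[(i)]
\item \emph{Type $A_n$ and $(J_p+J_1^r)$ with $r>0$.} Take the $p$th symmetric power of the natural $\SL_2$-module, plus a trivial module of dimension $r-1$. On the symmetric power, $u_\phi$ acts as $X\mapsto X+1$ on polynomials of degree at most $p$. Those of degree less than $p$ form one block $J_p$, and $X^p-X$ spans a fixed complement.
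\item \emph{Type $C_n$ and $(J_p^2+J_1^r)$.} Take the symplectic module $L(p-1)\otimes L(1)^F$, plus a trivial module of dimension $r$. The first summand is free over $\langle u_\phi\rangle$ because $L(p-1)$ is, so it contributes $J_p^2$.
\end{enumerate}
In both cases the differential is non-zero and $2p$ is a weight on $\g$.
\end{proof}

\section{Exceptional Groups}\label{sec:exc}

We need only the following characteristic $0$ data.

\begin{lemma}\label{l:tables}
Let $G$ be of exceptional type, and let $u\in G$ have order $p$.
\begin{enumerate}[(a)]
\item $m(u)=1$ if and only if $\class(u)$ appears in Table~\ref{tab:exceptional}.
\item Let $G=E_n$ and $m(u)=1$. If $p=5$, then $\class(u)$ is $A_1$ or $A_3$. If $p=7$, then $\class(u)$ is $A_1$, $A_3$, $D_4$ or a class $A_5$, or else $G=E_7$ and $\class(u)=A_6$.
\item In the situation of (b), if $\class(u)\neq A_{p-1}$, then $\class(u)$ has smaller dimension than the class $A_{p-1}$.
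\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the Levi subgroup named in the label has more than one simple factor, then each factor contributes a copy of $V_3$, and $m(u)\geq2$. For the other classes we use \eqref{e:m}: $m(u)$ is the number of roots of weight $2$ minus the number of roots of weight $4$ for the weighted Dynkin diagram \cite[\S13.1]{Car}. Equivalently, it is the number of Jordan blocks of size $3$ on the adjoint module for large $p$, as tabulated in \cite{Law95}. The value is $1$ for the classes in Table~\ref{tab:exceptional}. All remaining classes are given, with their values, in Table~\ref{tab:m}.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{12.8cm}|}
\hline
$G$ & $\class(u)$ and $[m(u)]$ \\
\hline\hline
$G_2$ & $G_2(a_1)\,[3]$ \\
\hline
$F_4$ & $\tilde A_1\,[7]$, $A_2\,[13]$, $C_3(a_1)\,[3]$, $F_4(a_2)\,[3]$, $F_4(a_3)\,[6]$ \\
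\hline
$E_6$ & $A_2\,[19]$, $A_4\,[5]$, $D_4(a_1)\,[9]$, $D_5(a_1)\,[2]$, $E_6(a_3)\,[3]$ \\
\hline
$E_7$ & $A_2\,[31]$, $A_4\,[7]$, $D_4(a_1)\,[15]$, $D_5(a_1)\,[4]$, $D_6(a_1)\,[2]$, $D_6(a_2)\,[3]$, $E_6(a_3)\,[3]$, $E_7(a_2)\,[2]$, $E_7(a_3)\,[2]$, $E_7(a_4)\,[4]$, $E_7(a_5)\,[6]$ \\
\hline
$E_8$ & $A_2\,[55]$, $A_4\,[11]$, $A_6\,[5]$, $D_4(a_1)\,[27]$, $D_5(a_1)\,[8]$, $D_6(a_1)\,[6]$, $D_6(a_2)\,[3]$, $D_7(a_1)\,[4]$, $D_7(a_2)\,[2]$, $E_6(a_3)\,[3]$, $E_7(a_2)\,[2]$, $E_7(a_3)\,[2]$, $E_7(a_4)\,[4]$, $E_7(a_5)\,[6]$, $E_8(a_3)\,[2]$, $E_8(a_5)\,[3]$, $E_8(a_6)\,[3]$, $E_8(a_7)\,[10]$, $E_8(b_4)\,[2]$, $E_8(b_5)\,[4]$, $E_8(b_6)\,[4]$ \\
\hline
\end{tabular}
\medskip
\caption{The other classes whose Levi subgroup has one simple factor}\label{tab:m}
\end{table}

(b) Since $u$ has order $p$, the largest weight of its diagram on $\g$ is at most $2p-2$. This weight is $2,6,10,10,12$ for $A_1,A_3,D_4,A_5,A_6$ respectively. It is at least $14$ for every other class in the last three rows of Table~\ref{tab:exceptional}.

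(c) For $(G,p)=(E_6,5),(E_7,5),(E_7,7),(E_8,7)$, the classes in question have dimension at most $52$, $84$, $108$, $196$ respectively. The class $A_{p-1}$ has dimension $60$, $100$, $114$, $210$ respectively \cite[\S13.1]{Car}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exceptional}]
If $\class(u)$ is not in Table~\ref{tab:exceptional}, then $m(u)\geq2$ and Proposition~\ref{p:nonunique} applies. So assume that $m(u)=1$.

Suppose that $(G,p,\class(u))=(E_7,7,A_6)$. Deleting the branch node $\alpha_2$ from the extended Dynkin diagram gives a subsystem subgroup $A_7$ containing a standard Levi factor $A_6$ of $G$. So $u$ is conjugate to an element of type $(J_7+J_1)$ in this subgroup. Example (i) of \S\ref{sec:classical} now gives a member of $\cH(u)$ with weight $14$ on $\g$, and unicity fails.

In all other cases, by Proposition~\ref{p:unique} it suffices to show that $e_\phi$ is admissible for every $\phi\in\cH(u)$. Suppose that it is not. Then $G$ has a Levi subgroup of type $A_{p-1}$, so $(G,p)$ is one of $(E_6,5)$, $(E_7,5)$, $(E_7,7)$, $(E_8,7)$. Contracting the components of $e_\phi$ in the other simple factors of its Levi subgroup to $0$, we see that the closure of $G\cdot e_\phi$ contains the orbit $A_{p-1}$. By Lemma~\ref{l:tables}(c), this gives $\dim G\cdot e_\phi>\dim\class(u)$, contrary to Lemma~\ref{l:rank}.
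\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:uniform}]
Unicity requires $m(u)=1$, by Proposition~\ref{p:nonunique}. When $m(u)=1$, we have seen that it fails exactly in cases (i) and (ii) of \S\ref{sec:classical} and for $(E_7,7,A_6)$. By Lemmas~\ref{l:classical} and~\ref{l:tables}(a), these are precisely the cases with $m(u)=1$ in which $u$ is regular in a proper Levi subgroup of type $A_{p-1}$.
\end{proof}

\end{document}
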